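\documentclass{llncs}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\SigmaI}{\Sigma_I}
\newcommand{\SigmaO}{\Sigma_O}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\st}[2]{\langle #1,#2\rangle}
\newcommand{\exptime}{\mathbf{EXPTIME}}

\title{Finite-State Synthesis with Unbounded Delay is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We consider the synthesis of finite-state transducers that may delay their
output and have to be correct only on inputs that admit a correct output.
Filiot and Winter asked whether this problem, the sequential uniformization
problem, is decidable for deterministic rational relations over infinite
words. We show that it is undecidable, and in fact $\Sigma^0_2$-hard, already
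for $\omega$-regular specifications. This holds even if just one input word
lies outside the domain and a computable implementation is known to exist. In
contrast, the problem is decidable for total domains and over finite words.

Furthermore, the size of a smallest implementation has no computable bound,
and the problem stays undecidable if the number of states is fixed. The proof
uses a pumping argument: the input player
pumps loops of the transducer so that its output stays aligned with a shifted
copy of the input, whatever speed it chooses.
\end{abstract}

\section{Introduction}

Church's synthesis problem asks for a device that turns an infinite input
stream into an infinite output stream such that the pair satisfies a given
specification. For $\omega$-regular specifications, the B\"uchi-Landweber
theorem~\cite{BL69} gives two guarantees: one can decide whether such a device
exists, and if it does, then there is a finite-state one.

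The theorem concerns devices that answer each letter immediately and are
correct on every input. Both demands can be too strict. A device may need to
see more of the input before it commits to a letter, and it should not be
blamed on inputs for which no output is allowed at all. Either relaxation
alone preserves both guarantees. We show that finite-state synthesis becomes
undecidable when they are combined.

\paragraph*{Delay Games}
The first relaxation leads to delay games, where Player~$O$, who produces the
output, may stay behind Player~$I$, who produces the input. Hosch and
Landweber solved such games for constant lookahead~\cite{HL72}. Holtmann,
Kaiser, and Thomas proved that constant lookahead is as good as arbitrary
lookahead~\cite{HKT12}. Klein and Zimmermann showed that exponential lookahead
suffices and that determining the winner is $\exptime$-complete~\cite{KZ16}.
A constant lookahead fits into a finite buffer, so finite-state strategies
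suffice as well (see~\cite{WZ20}).

Zimmermann extended these bounds to parity conditions with costs~\cite{Z17}.
At the center of his proof is a pumping argument for Player~$I$. Every long
move contains a loop that does not affect a finite summary of the move, built
from types of runs. Player~$I$ repeats the loop until the move has the length
he needs, and a replacement lemma shows that he still wins.

\paragraph*{Partial Domains}
The second relaxation is known as uniformization, or as good-enough
synthesis~\cite{AK20}: an implementation has to be correct only on the domain
of the specification. Filiot and Winter combined it with delay~\cite{FW21}.
They proved that the existence of a \emph{computable} uniformizer is
$\exptime$-complete for deterministic rational relations, a class that
contains the $\omega$-regular (also called automatic) relations. If the domain
is topologically closed, then a one-way finite-state transducer, i.e., a
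\emph{sequential} one, suffices. In general, their implementations are two-way
transducers, which need access to an unbounded part of the input.

\paragraph*{Finite Memory}
This leaves the question whether a specification can be implemented with
bounded memory. Filiot and Winter posed it as an open problem~\cite{FW21}: is
it decidable whether a deterministic rational relation over infinite words has
a sequential uniformizer? To the best of our knowledge, it has remained open,
even for automatic relations.

Over finite words, the answer is positive. Carayol and L\"oding proved this
for automatic relations~\cite{CL14}, and Filiot, Jecker, L\"oding, and Winter
for deterministic rational and for finite-valued relations~\cite{FJLW16}.
Undecidability was known in richer settings, namely for arbitrary rational
relations~\cite{CL14,FW21} and for tree-automatic relations and top-down tree
transducers~\cite{LW16}.

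\paragraph*{Our Contribution}
We answer the question of Filiot and Winter negatively.

First, we show that sequential uniformization of $\omega$-regular
specifications is $\Sigma^0_2$-hard. Thus, neither the positive nor the
negative instances are recursively enumerable. The alphabets in our reduction
are fixed, and the domain misses exactly one word. Hence, removing a single
word from the domain turns the $\exptime$-complete problem of solving delay
games into an undecidable one.

Second, we show that there is no computable bound on the number of states of a
smallest sequential uniformizer, and that the existence of one with at most
$N$ states is undecidable for every fixed $N\ge 2$.

Our specification begins with a waiting phase, during which Player~$O$ cannot
produce output. With finite memory, she forgets how long it was. A limit
condition then forces her to reproduce every long constant infix of the input.
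So, an automaton that reads input and output in lockstep sees the input next
to a shifted and noisy copy of itself, and it can check that consecutive rows
of a computation fit together. If Player~$O$ copies faithfully, this check is
sound. The difficulty lies in the converse, as she may insert letters and vary
her speed.

Here we use a pumping argument that resembles that of~\cite{Z17}, with two differences. The finite
summary that is preserved comes from Player~$O$'s transducer, not from the
winning condition. Also, it is not enough to repeat the loops sufficiently
often: the exponents have to solve a recurrence that keeps input and output
aligned forever. Two further ingredients have precursors. The waiting phase is
the standard example of unbounded delay (see~\cite{FW21}). The observation
that errors of one kind must die out in a store of bounded capacity underlies
undecidability proofs for lossy counter machines~\cite{M03} and for metric
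temporal logic~\cite{OW06}.

\section{Definitions}
\label{sec_defs}

The letters of a word $\alpha$ are $\alpha(0),\alpha(1),\ldots$. A position
$i>0$ is a \emph{change} of $\alpha$ if $\alpha(i)\neq\alpha(i-1)$. The
changes cut $\alpha$ into maximal constant infixes, its \emph{plateaus}. A
word is \emph{proper} if neighboring letters are always different. We identify
a pair of words of equal length with a word over the product alphabet.

\subsection{Specifications and Transducers}

A specification is a language $L\subseteq(\SigmaI\times\SigmaO)^\omega$. It is
$\omega$-regular if it is recognized by a deterministic parity automaton. By
the theorems of B\"uchi and McNaughton, such an automaton can be computed from
any definition of $L$ in monadic second-order logic (see~\cite{T97}). The
domain $\dom(L)$ is the set of $\alpha$ with $(\alpha,\beta)\in L$ for some
$\beta$. A \emph{uniformizer} of $L$ maps each $\alpha\in\dom(L)$ to such a
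$\beta$. It is computable if some Turing machine, given $\alpha\in\dom(L)$ as
a stream, writes longer and longer prefixes of $\beta$.

A \emph{sequential transducer} $\T=(Q,q_I,\delta,\lambda)$ has a finite set
$Q$ of states, an initial state $q_I$, a transition function
$\delta\colon Q\times\SigmaI\to Q$, and an output function
$\lambda\colon Q\times\SigmaI\to\SigmaO^*$. For a finite word $y$, we write
$\delta^*(q,y)$ for the state reached and $\lambda^*(q,y)$ for the output
produced when reading $y$ from $q$. The output $\T(\alpha)$ on an infinite word
is the limit of the outputs on its prefixes, starting in $q_I$. We say that
$\T$ \emph{uniformizes} $L$ if, for every $\alpha\in\dom(L)$, the word
$\T(\alpha)$ is infinite and $(\alpha,\T(\alpha))\in L$.

\begin{remark}
In~\cite{FW21}, transducers carry a parity condition and have to accept
exactly $\dom(L)$. This does not affect the existence of a uniformizer: the
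domain is $\omega$-regular, so one can take the product of $\T$ with a
deterministic parity automaton for it.
\end{remark}

\begin{example}
Let $\SigmaI=\{0,1,\Box\}$ and $\SigmaO=\{0,1\}$. We consider pairs
$(\alpha,\beta)$ with $\alpha\in\Box^n\{0,1\}^\omega$ for some $n$ and with
$\beta(0)=\alpha(n)$. A transducer producing such pairs cannot output anything
while it reads $\Box^n$.

First, require in addition that $\beta(i)=\alpha(i)$ for all $i\ge n$. This
specification has a computable uniformizer, but no sequential one. Indeed, a
transducer reaches the same state on $\Box^n$ and $\Box^{n'}$ for some
$n<n'$. So, it gives the same answer to $\Box^n10^\omega$ and
$\Box^{n'}10^\omega$, and one of the two answers is wrong.

Now, require instead that the letter $(0,1)$ occurs infinitely often in
$(\alpha,\beta)$ if, and only if, $(1,0)$ does. The transducer that erases
$\Box^n$ and copies the rest is a uniformizer. It yields
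$\beta(i)=\alpha(i+n)$, which settles the case $n=0$. For $n>0$, along each
residue class modulo $n$ the input switches from $0$ to $1$ infinitely often
if, and only if, it switches back infinitely often. Thus, a transducer can
succeed without knowing which letters are compared.
\end{example}

We end this subsection with the replacement property that allows Player~$I$ to
pump. Given a transducer $\T$ with $N$ states, let
\[
D=N! \qquad\text{and}\qquad
C=D\cdot\max\bigl(1,\max\nolimits_{q,a}|\lambda(q,a)|\bigr).
\]
For a letter $a$ and $m\ge1$, we call $\st{a}{m}=a^{D(m+1)}$ a \emph{stretch}
with \emph{exponent} $m$. A concatenation of stretches
$\st{a_1}{m_1}\cdots\st{a_k}{m_k}$ \emph{spells} the word $a_1\cdots a_k$.

\begin{lemma}
\label{lem_pump}
For every state $q$ and letter $a$, the state $\delta^*(q,a^{nD})$ is the same
for all $n\ge1$. Furthermore, there are words $g(q,a)$ and $h(q,a)$ of length
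at most $C$ such that
\[
\lambda^*(q,\st{a}{m})=g(q,a)\,h(q,a)^m \qquad\text{for all } m\ge 1.
\]
In particular, changing the exponents in a concatenation of stretches does not
change the states at the borders between them.
\end{lemma}

\begin{proof}
The $N!$-th iterate of a function on $N$ elements is idempotent. Hence,
$q'=\delta^*(q,a^D)$ satisfies $\delta^*(q',a^D)=q'$. Take
$g(q,a)=\lambda^*(q,a^D)$ and $h(q,a)=\lambda^*(q',a^D)$. \qed
\end{proof}

We call the suffix $h(q,a)^m$ the \emph{pumped part} of the output on the
stretch.

\subsection{Row Graphs}

Let $\Delta=\{0,1,2\}$. A \emph{row graph} is a regular language
$H\subseteq(\Delta\times\Delta)^+$ such that $(u,v)\in H$ implies that $u$ and
$v$ are proper and different. We view it as a directed graph on $\Delta^+$ and
write $u\to v$ for $(u,v)\in H$. Edges connect only words of equal length. A
number $w$ is a \emph{cyclic width} of $H$ if there is a cycle among the words
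of length $w$.

Let $W_e$ be the $e$-th recursively enumerable set. The set of indices $e$
with finite $W_e$ is $\Sigma^0_2$-complete~\cite{S87}. A routine encoding of
computations transfers this to row graphs.

\begin{lemma}
\label{lem_rows}
Given $e$, one can compute a row graph $H_e$ that has exactly $|W_e|$ cyclic
widths.
\end{lemma}

\begin{proof}
Construct a deterministic Turing machine with tape cells $1,2,\ldots$ that
starts on cell~$1$ of the empty tape, keeps the rightmost visited cell marked,
and enumerates $W_e$. Whenever it finds a new element, it walks to the right
and enters the first unvisited cell in a special state $s_*$, which is used
for nothing else. Let $V$ be the set of cells that are first visited in state
$s_*$. Then $|V|=|W_e|$.

Encode configurations on $w\ge2$ cells as usual by words in $\Lambda^w$, for a
suitable ordered alphabet $\Lambda$. A vertex is a pair $(\kappa,\zeta)$ of
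such a configuration and an arbitrary word $\zeta\in\Lambda^w$. There is an
edge from $(\kappa,\zeta)$ to $(\kappa',\zeta')$ in two cases:
\begin{itemize}
\item The head of $\kappa$ is not on cell $w$, $\kappa'$ is the successor of
$\kappa$, and $\zeta'$ is lexicographically larger than $\zeta$.
\item The head of $\kappa$ is on cell $w$ in state $s_*$, and $\kappa'$ is the
initial configuration on $w$ cells.
\end{itemize}
This relation is regular and has no self-loops.

Every cycle uses an edge of the second kind, so it contains the initial
configuration. From there, it follows the computation up to the first visit of
cell $w$, where the state has to be $s_*$. Hence, $w\in V$. Conversely, if
$w\in V$, then the configurations up to that visit are pairwise different. So,
there are at most $|\Lambda|^w$ of them, and labeling them with increasing
words $\zeta$ yields a cycle.

Finally, encode the letters of $\Lambda\times\Lambda$ by bit strings of a
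fixed length and insert a $2$ after every bit. This makes all vertices proper
words over $\Delta$ and multiplies all widths by the same constant. \qed
\end{proof}

\section{The Specification}
\label{sec_spec}

In this section, we turn a row graph $H$ into a specification $L_H$. The next
two sections show that $L_H$ has a sequential uniformizer if, and only if, $H$
has finitely many cyclic widths.

Let $A=\Delta\cup\{\#\}$, $\SigmaI=A\cup\{\Box\}$, and
$\SigmaO=A\times\{0,1\}$. For $\beta\in\SigmaO^\omega$, we denote the sequence
of first components by $\bar\beta\in A^\omega$. A position of $\beta$ is
\emph{flagged} if its second component is $1$.

A \emph{refutation} of a pair $(\alpha,\beta)$ is an infinite sequence
$i_0<i_1<\cdots$ of positions, called \emph{marks}, with the following
properties:
\begin{description}
\item[(R1)] For every $k$, the input $\alpha$ has exactly one change $i$ with
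$i_k<i\le i_{k+1}$.
\item[(R2)] There are words $u_j,v_j\in\Delta^+$ with $u_j\to v_j$ for every
$j$ such that
\[
\alpha(i_0)\alpha(i_1)\cdots=\#u_0\#u_1\#\cdots
\qquad\text{and}\qquad
\bar\beta(i_0)\bar\beta(i_1)\cdots=\#v_0\#v_1\#\cdots.
\]
\item[(R3)] Between any two marks at which $\alpha$ carries $\#$, there is a
flagged position of $\beta$.
\end{description}
Note the asymmetry: the marks may not skip a plateau of the input, but they
may skip plateaus of the output. So, Player~$O$ gains nothing by inserting
letters. The flags allow her to rule out short rows.

The language $L_H$ contains no pair with input $\Box^\omega$, and it contains
every pair whose input is neither $\Box^\omega$ nor in $\Box^*A^\omega$. If
$\alpha\in\Box^nA^\omega$, then $(\alpha,\beta)\in L_H$ if, and only if, the
following four conditions hold:
\begin{description}
\item[(L1)] $\bar\beta(0)=\alpha(n)$.
\item[(L2)] If $\alpha$ has finitely many changes, then
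$\bar\beta(i)=\alpha(i)$ for almost all $i$.
\item[(L3)] If $\alpha$ has infinitely many changes, but only finitely many
$\#$, then $\beta$ has infinitely many flagged positions.
\item[(L4)] The pair $(\alpha,\beta)$ has no refutation.
\end{description}

\begin{lemma}
\label{lem_spec}
Given $H$, one can compute a deterministic parity automaton for $L_H$.
Furthermore, $\dom(L_H)=\SigmaI^\omega\setminus\{\Box^\omega\}$, and $L_H$ has
a computable uniformizer.
\end{lemma}

\begin{proof}
Condition (R2) states that the subword of $(\alpha,\beta)$ at the marks, with
flags ignored, is in the $\omega$-regular language
$((\#,\#)\cdot H)^\omega$. All other conditions are first-order properties.
Quantifying over the set of marks yields a monadic second-order definition of
$L_H$.

Given $\alpha\neq\Box^\omega$, wait for the first position $n$ with
$\alpha(n)\neq\Box$. Output $\beta(i)=(\alpha(n),1)$ for $i\le n$ and
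$\beta(i)=(\alpha(i),1)$ for $i>n$, where later occurrences of $\Box$ are
treated as $\#$. If $\alpha\in\Box^nA^\omega$, then (L1), (L2), and (L3) hold.
In a refutation, all marks would be at least $n$. This would imply $u_0=v_0$,
which contradicts $u_0\to v_0$. \qed
\end{proof}

\section{Copying Suffices for Bounded Widths}
\label{sec_copy}

The uniformizer of Lemma~\ref{lem_spec} has to count the length of the waiting
phase. In this section, we show that Player~$O$ can afford to forget this
length if the cyclic widths are bounded.

\begin{theorem}
\label{thm_copy}
Let $K\ge1$. If every cyclic width of $H$ is smaller than $K$, then $L_H$ is
uniformized by a sequential transducer with $3K+2$ states. For $K=1$, two
states suffice.
\end{theorem}

\begin{proof}
The transducer erases the leading letters $\Box$ and then copies its input,
treating later occurrences of $\Box$ as $\#$. It counts, up to $K$, the
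plateaus over $\Delta$ that have begun since the last $\#$, or since the start
if there was no $\#$. It flags a letter if, and only if, the letter is in
$\Delta$ and the count has reached $K$. This requires an initial state, a
state for $\#$, and the states $\Delta\times\{1,\ldots,K\}$. For $K=1$, all
states but the initial one behave alike and can be merged.

The output is infinite on every input other than $\Box^\omega$. So, let
$\alpha\in\Box^nA^\omega$ and let $\beta$ be the output. We have
$\bar\beta(i)=\alpha(i+n)$ for all $i$, which gives (L1) and (L2). Under the
premise of (L3), almost all positions are flagged. It remains to verify (L4).

Towards a contradiction, let $i_0<i_1<\cdots$ be a refutation with words
$u_j,v_j$. Let $\pi(i)$ be the number of changes of $\alpha$ up to and
including position $i$, and define
\[
d_k=\pi(i_k+n)-\pi(i_k)\in\{0,\ldots,n\}.
\]
By (R1), we have $\pi(i_{k+1})=\pi(i_k)+1$. As $\#v_0\#v_1\cdots$ is proper,
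the letters $\alpha(i_k+n)$ and $\alpha(i_{k+1}+n)$ differ, so
$\pi(i_{k+1}+n)\ge\pi(i_k+n)+1$. Hence, the bounded sequence $(d_k)$ is
non-decreasing, and there are $k_0$ and $d$ with $d_k=d$ for all $k\ge k_0$.
For these $k$, the positions $i_k+n$ and $i_{k+d}$ lie in the same plateau of
$\alpha$. Thus,
\[
\bar\beta(i_k)=\alpha(i_{k+d})\qquad\text{for all }k\ge k_0.
\]

Pick $J$ such that the $\#$ in front of $v_J$ is read at a mark $i_k$ with
$k\ge k_0$. As $|u_j|=|v_j|$ for all $j$, the $\#$ in front of $u_J$ is read
at the same mark. So, $\#v_J\#v_{J+1}\cdots$ is a suffix of
$\#u_J\#u_{J+1}\cdots$, i.e., there is an $s\ge0$ with $v_j=u_{j+s}$ for all
$j\ge J$. Therefore,
\[
u_J\to u_{J+s}\to u_{J+2s}\to\cdots
\]
is an infinite path among the finitely many words of length $w=|v_J|$. Hence,
$w$ is a cyclic width.

From $i_k$ on, $\bar\beta$ has exactly one change between consecutive marks,
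since the sequence $d_k,d_{k+1},\ldots$ is constant. So, between the two marks
carrying $\#$ that enclose $v_J$, the word $\bar\beta$ has exactly $w$
plateaus over $\Delta$. By (R3), one of them contains a flagged position. This
implies $w\ge K$, a contradiction. \qed
\end{proof}

\section{Pumping Defeats Every Transducer}
\label{sec_pump}

In this section, we prove the converse: a wide cycle allows Player~$I$ to beat
any transducer with few states. We first collect what the conditions (L1),
(L2), and (L3) enforce. Call a state \emph{active} if it is reached from $q_I$
by a word in $\Box^*A^*$.

\begin{lemma}
\label{lem_forced}
Let $\T$ be a transducer with $N$ states that uniformizes $L_H$, and let $q$
be active.
\begin{enumerate}
\item\label{it_wait} $\lambda^*(q_I,\Box^n)$ is empty for every $n$.
\item\label{it_copy} For every $a\in A$, the word $h(q,a)$ is non-empty, and
all its letters have first component $a$.
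\item\label{it_flag} Let $y$ be a concatenation of stretches that spells a
proper word over $\Delta$ of length at least $2N$. Then $\lambda^*(q,y)$
contains a flagged position.
\end{enumerate}
\end{lemma}

\begin{proof}
By (L1), the outputs on $\Box^n0^\omega$ and $\Box^n1^\omega$ differ in their
first letter, which proves the first item.

Let $y_0\in\Box^*A^*$ lead to $q$. The output on $y_0a^\omega$ is
$\lambda^*(q_I,y_0)\,g(q,a)\,h(q,a)^\omega$. It has to be infinite and to
satisfy (L2), which proves the second item.

For the third one, consider the states reached from $q$ after
$0,2,4,\ldots,2N$ stretches of $y$. Two of them coincide. So, $y=y_1y_2y_3$,
where $y_2$ labels a loop at $\delta^*(q,y_1)$ and contains two different
letters, but no $\#$. By (L3), the output on $y_0y_1y_2^\omega$ has infinitely
many flagged positions. Hence, the output on this loop has one. \qed
\end{proof}

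Thus, the transducer reproduces every stretch, up to a bounded amount of
noise. However, it may lengthen or shorten stretches by factors that depend on
its state. Player~$I$ compensates for this by his choice of exponents. The
next lemma provides lengths that work either with the output one row behind
the input, or with the output almost a full period ahead of it.

\begin{lemma}
\label{lem_schedule}
Let $P\ge2$, let $(f_j)_{j\in\mathbb Z}$ be affine functions on $\mathbb R$
with positive slopes and with $f_{j+P}=f_j$, let
$\Phi=f_0\circ f_1\circ\cdots\circ f_{P-1}$, and let $b\in\mathbb R$.
\begin{enumerate}
\item If $\Phi(x)\le x$ for all sufficiently large $x$, then there are reals
$\ell_0,\ell_1,\ldots\ge b$ with $f_0(\ell_0)\ge b$ and
$\ell_j=f_{j+1}(\ell_{j+1})$ for all $j\ge0$.
\item If $\Phi(x)>x$ for all sufficiently large $x$, then there are reals
$\ell_0,\ell_1,\ldots\ge b$ with $\ell_{j+P-1}=f_j(\ell_j)$ for all $j\ge0$.
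\end{enumerate}
As $\Phi$ is affine, one of the two cases applies.
\end{lemma}

\begin{proof}
For a large real $X$, let $(x_i)_{i\in\mathbb Z}$ be the unique sequence with
$x_{-1}=X$ and $x_{i-1}=f_i(x_i)$ for all $i$. Then $x_{kP-1}=\Phi^{-k}(X)$
for every $k\in\mathbb Z$.

In the first case, $\Phi^{-1}(x)\ge x$ for all large $x$. So, $x_{kP-1}\ge X$
for all $k\ge0$. Every $x_i$ with $i\ge-1$ is the image of one of these
numbers under one of $P$ fixed affine functions with positive slope. Hence,
all these $x_i$ are at least $b$ if $X$ is large enough. Take $\ell_j=x_j$ and
note that $f_0(\ell_0)=x_{-1}$.

In the second case, $x_{kP-1}\ge X$ for all $k\le0$. As before, we obtain
$x_i\ge b$ for all $i\le-1$ if $X$ is large enough. For $j\ge0$, define
\[
\iota(j)=j-P\cdot\left(1+\left\lfloor\frac{j}{P-1}\right\rfloor\right).
\]
Then $\iota(j)\equiv j \pmod P$ and $\iota(j+P-1)=\iota(j)-1$. Also,
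$\iota(j)<0$ holds for $j<P-1$, and hence for all $j$. Take
$\ell_j=x_{\iota(j)}$. We get
$\ell_{j+P-1}=x_{\iota(j)-1}=f_{\iota(j)}(x_{\iota(j)})=f_j(\ell_j)$. \qed
\end{proof}

We now combine the two lemmas.

\begin{theorem}
\label{thm_pump}
If a sequential transducer with $N$ states uniformizes $L_H$, then every
cyclic width of $H$ is smaller than $2N$.
\end{theorem}

\begin{proof}
Let $\T$ be such a transducer, and let $C$ and $D$ be as in
Section~\ref{sec_defs}. Assume that $w\ge2N$ is a cyclic width, and fix a
periodic sequence $u_0\to u_1\to\cdots$ of words of length $w$. We construct
an input $\alpha\in\Box^*A^\omega$ such that $(\alpha,\T(\alpha))$ has a
refutation, which contradicts (L4).

\paragraph*{Fixing the states.}
Consider inputs that start with $\Box^{nD}$ for some $n\ge1$ and continue with
stretches spelling $u_0\#u_1\#\cdots$. Let $q_j$ be the state of $\T$ just
before the stretches for $u_j$. By Lemma~\ref{lem_pump}, it depends neither on
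$n$ nor on the exponents. As $q_j$ and $u_j$ determine $q_{j+1}$, the sequence
$(q_j,u_j)_j$ is ultimately periodic.

Fix a concatenation $z$ of stretches that spells the part of
$u_0\#u_1\#\cdots$ before the periodic behavior begins, and renumber the
remaining rows from $0$. Then $(q_j,u_j)_j$ has some period $P\ge2$, and
$\delta^*(q_I,\Box^{nD}z)=q_0$ for all $n\ge1$. By
Lemma~\ref{lem_forced}.\ref{it_wait}, the output on $\Box^{nD}z$ does not
depend on $n$. Let $\sigma_0$ be $|z|$ minus the length of this output.

\paragraph*{Blocks.}
Define
\[
E=2PC+D\qquad\text{and}\qquad M=4C(w+1)+2E+2.
\]
For $j\ge0$ and $m\ge1$, let
\[
B_j(m)=\st{u_j(0)}{M}\,\st{u_j(1)}{M^2}\cdots\st{u_j(w-1)}{M^w}\,\st{\#}{m}.
\]
This \emph{block} leads from $q_j$ to $q_{j+1}$. Its length is $c+Dm$ for a
constant $c$. By Lemma~\ref{lem_pump} and
Lemma~\ref{lem_forced}.\ref{it_copy}, its output from $q_j$ has length
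$c_j+h_jm$ for integers $c_j$ and $1\le h_j\le C$ that depend only on
$j\bmod P$. So, the length of the output is obtained from the length of the
block by applying
\[
f_j(x)=c_j+\frac{h_j}{D}\,(x-c).
\]
We extend the indices periodically to $\mathbb Z$ and apply
Lemma~\ref{lem_schedule} with
$b=\max\bigl(c+D(M^{w+1}+1),\,D+\sigma_0\bigr)$. This yields reals $\ell_j$.
Let $p=1$ in the first case of the lemma and $p=1-P$ in the second one. In
both cases, $p\equiv1\pmod P$ and
\begin{equation}
\label{eq_rec}
\ell_j=f_{j+p}(\ell_{j+p})\qquad\text{whenever } j\ge0 \text{ and } j+p\ge0.
\end{equation}

\paragraph*{The initial lookahead.}
The \emph{lag} of a finite input is its length minus the length of the output
on it. Let
\[
\sigma^*=f_0(\ell_0)\ \text{ if } p=1,
\qquad\text{and}\qquad
\sigma^*=-(\ell_0+\cdots+\ell_{P-2})\ \text{ if } p=1-P.
\]
We claim that some $Z\in\Box^*A^*$ leads from $q_I$ to $q_0$ and has a lag
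$\sigma$ with $|\sigma-\sigma^*|\le D$.

The lag of $\Box^{nD}z$ is $nD+\sigma_0$. If $p=1$, then
$\sigma^*\ge D+\sigma_0$, so $Z=\Box^{nD}z$ works for a suitable $n\ge1$.

If $p=1-P$, consider the words $y=B_0(m'_0)\cdots B_{P-1}(m'_{P-1})$. Each of
them labels a loop at $q_0$, whose output is longer than $y$ by
\[
\eta=\sum_{j=0}^{P-1}\bigl(c_j-c+(h_j-D)\,m'_j\bigr).
\]
We can achieve $\eta>0$. If $h_j>D$ for some $j$, pick $m'_j$ large. Otherwise,
all slopes $h_j/D$ are at most $1$. As $\Phi(x)>x$ for large $x$, they are all
equal to $1$. Then $\Phi(x)=x+\sum_{j<P}(c_j-c)=x+\eta$, so $\eta>0$. Now,
$\Box^{nD}zy^k$ has lag $nD+\sigma_0-k\eta$. Pick $k$ with
$D+\sigma_0-k\eta\le\sigma^*$ and then a suitable $n\ge1$. This proves the
claim.

If block $j$ could have the real length $\ell_j$, then the blocks following
$Z$, and the outputs on them, would start at the positions
\[
\hat s_j=|Z|+\sum_{i<j}\ell_i
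\qquad\text{and}\qquad
\hat t_j=|\lambda^*(q_I,Z)|+\sum_{i<j}f_i(\ell_i).
\]
By~\eqref{eq_rec}, the difference $\hat s_j-\hat t_{j+p}$ is the same for all
$j\ge\max(0,-p)$. At the smallest such $j$, it equals $\sigma-\sigma^*$. Hence,
\begin{equation}
\label{eq_ideal}
|\hat s_j-\hat t_{j+p}|\le D\qquad\text{for all } j\ge P.
\end{equation}

\paragraph*{Rounding.}
The real exponents $\mu_j=(\ell_j-c)/D$ are at least $M^{w+1}+1$. We round
them separately in each residue class modulo $P$. Let $S_j=0$ for $j<0$, and
for $j\ge0$ let
\[
S_j=S_{j-P}+\mu_j\qquad\text{and}\qquad
m_j=\lfloor S_j\rfloor-\lfloor S_{j-P}\rfloor.
\]
Then $m_j>\mu_j-1\ge M^{w+1}$. Define
\[
\alpha=Z\,B_0(m_0)\,B_1(m_1)\,B_2(m_2)\cdots
\qquad\text{and}\qquad \beta=\T(\alpha).
\]
Let $s_j$ be the position of $\alpha$ at which block $j$ starts, and let $t_j$
be the position of $\beta$ at which the output on this block starts. We have
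\[
\hat s_j-s_j=\sum_{i<j}D\,(\mu_i-m_i)
\qquad\text{and}\qquad
\hat t_j-t_j=\sum_{i<j}h_i\,(\mu_i-m_i).
\]
Within one residue class, the sum of the $\mu_i-m_i$ with $i<j$ is in $[0,1)$,
and the coefficients $D$ and $h_i$ are constant and at most $C$. So, both
differences are in $[0,PC]$. Together with~\eqref{eq_ideal}, we obtain
\begin{equation}
\label{eq_align}
|s_j-t_{j+p}|\le E\qquad\text{for all } j\ge P.
\end{equation}

\paragraph*{The marks.}
Let $1\le r\le w+1$. The $r$-th stretch of each block $B_j(m_j)$ has exponent
at least $M^r$, and the stretches before it have exponents
$M,\ldots,M^{r-1}$. Measure offsets from the start of the block in $\alpha$,
and from the start of its output in $\beta$. Both the $r$-th stretch and the
pumped part of its output begin at an offset of at most
\[
C+\sum_{i=1}^{r-1}C\,(M^i+1)\;\le\;2C(w+1)M^{r-1},
\]
and both have length at least $M^r$. Therefore, both cover all offsets in the
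interval
\[
I_r=\bigl[\,2C(w+1)M^{r-1},\;M^r\bigr).
\]
The number $M$ is even, and $M^r/2\ge 2C(w+1)M^{r-1}+E+1$. So, $I_r$ contains
every integer within distance $E$ of $M^r/2$.

For $j\ge P$ and $1\le r\le w+1$, put a mark at position $s_j+M^r/2$. In
$\alpha$, this mark lies in the $r$-th stretch of block $j$. In $\beta$,
by~\eqref{eq_align}, it lies in the pumped part of the output on the $r$-th
stretch of block $j+p$. Discard the first $w$ marks, so that the first
remaining one lies in a stretch of $\#$. We verify that the remaining marks
form a refutation.

Consecutive marks lie in consecutive stretches of $\alpha$. These carry
different letters, as the $u_j$ are proper words over $\Delta$. This
proves~(R1).

At the marks of a block $j>P$, the input spells $u_j\#$. By
Lemma~\ref{lem_forced}.\ref{it_copy}, $\bar\beta$ spells $u_{j+p}\#$ there,
and it carries $\#$ at the first remaining mark. As $u_{j+p}=u_{j+1}$ and
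$u_j\to u_{j+1}$, this proves~(R2).

Finally, the last marks of blocks $j-1$ and $j$ lie in the outputs on the last
stretches of blocks $j+p-1$ and $j+p$, respectively. So, the whole output on
the stretches spelling $u_{j+p}$ lies between them. It contains a flagged
position by Lemma~\ref{lem_forced}.\ref{it_flag}, as $w\ge2N$. This
proves~(R3). \qed
\end{proof}

\section{Undecidability}
\label{sec_main}

Our main theorem follows from the two bounds just proved.

\begin{theorem}
\label{thm_main}
The following problem is $\Sigma^0_2$-hard, and hence undecidable: given a
deterministic parity automaton $\aut$ over $\SigmaI\times\SigmaO$, is
$L(\aut)$ uniformized by a sequential transducer?

This holds for fixed alphabets, and even if $\dom(L(\aut))$ misses exactly one
word and $L(\aut)$ has a computable uniformizer.
\end{theorem}

\begin{proof}
Given $e$, compute $H_e$ by Lemma~\ref{lem_rows} and an automaton for
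$L_{H_e}$ by Lemma~\ref{lem_spec}. The latter lemma also provides the
additional properties. By Theorems~\ref{thm_copy} and~\ref{thm_pump},
$L_{H_e}$ has a sequential uniformizer if, and only if, $H_e$ has finitely
many cyclic widths, i.e., if, and only if, $W_e$ is finite. \qed
\end{proof}

A deterministic parity automaton over $\SigmaI\times\SigmaO$ can be seen as a
deterministic two-tape automaton that alternates between its tapes. So, we
obtain the answer to the question from~\cite{FW21}.

\begin{corollary}
It is undecidable whether a given deterministic rational relation over
infinite words is uniformized by a sequential transducer.
\end{corollary}

The two bounds also rule out the usual approach of searching for small
implementations.

\begin{corollary}
\begin{enumerate}
\item There is no computable function $B$ such that every $L(\aut)$ with a
sequential uniformizer has one with at most $B(\aut)$ states.
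\item For every fixed $N\ge2$, it is undecidable whether $L(\aut)$ has a
sequential uniformizer with at most $N$ states.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume that $B$ exists, and let $\aut_e$ be the automaton for $L_{H_e}$. If
$W_e$ is finite, then Theorems~\ref{thm_copy} and~\ref{thm_pump} show that all
cyclic widths of $H_e$ are smaller than $2B(\aut_e)$. So, $W_e$ is infinite
if, and only if, $H_e$ has a cyclic width of at least $2B(\aut_e)$. This
condition is recursively enumerable, which contradicts the
$\Sigma^0_2$-hardness of finiteness.

For the second item, given a Turing machine, compute an index $e$ such that
$W_e$ is infinite if the machine halts and empty otherwise. In the first case,
$L_{H_e}$ has no sequential uniformizer, by Theorem~\ref{thm_pump}. In the
second case, it has one with two states, by Theorem~\ref{thm_copy} for $K=1$.
\qed
\end{proof}

\section{Conclusion}

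We have shown that finite-state synthesis from $\omega$-regular specifications
is undecidable once the implementation may delay its output and the domain is
partial. The cause is a lookahead whose size the implementation cannot
remember. With a total domain, a constant lookahead suffices. With unbounded
memory, the lookahead can be stored. With neither, the specification can use
the forgotten distance between input and output as the tape of a Turing
machine. Pumping the moves of Player~$I$, which bounds the lookahead in delay
games, here shows that no finite-state transducer can escape this simulation.

Two questions remain. First, we have not determined the exact degree of the
problem. It is $\Sigma^0_2$-hard, and its definition places it in $\Pi^1_1$.
Second, our specification combines several limit conditions. Safety
specifications have closed domains, so they are covered by the decidability
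result of~\cite{FW21}. We do not know whether the problem is decidable for
deterministic weak, B\"uchi, or co-B\"uchi automata.

\begin{thebibliography}{99}

\bibitem{AK20}
Almagor, S., Kupferman, O.: Good-enough synthesis. In: CAV 2020. Springer
(2020)

\bibitem{BL69}
B\"uchi, J.R., Landweber, L.H.: Solving sequential conditions by finite-state
strategies. Trans. Amer. Math. Soc. 138, 295--311 (1969)

\bibitem{CL14}
Carayol, A., L\"oding, C.: Uniformization in automata theory. In: Proceedings
of the 14th Congress of Logic, Methodology and Philosophy of Science. College
Publications (2014)

\bibitem{FJLW16}
Filiot, E., Jecker, I., L\"oding, C., Winter, S.: On equivalence and
uniformisation problems for finite transducers. In: ICALP 2016. LIPIcs (2016).
arXiv:1602.08565

\bibitem{FW21}
Filiot, E., Winter, S.: Synthesizing computable functions from rational
specifications over infinite words. In: FSTTCS 2021. LIPIcs (2021). Extended
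version: arXiv:2103.05674

\bibitem{HKT12}
Holtmann, M., Kaiser, {\L}., Thomas, W.: Degrees of lookahead in regular
infinite games. Log. Methods Comput. Sci. 8(3) (2012)

\bibitem{HL72}
Hosch, F.A., Landweber, L.H.: Finite delay solutions for sequential
conditions. In: ICALP 1972, pp. 45--60 (1972)

\bibitem{KZ16}
Klein, F., Zimmermann, M.: How much lookahead is needed to win infinite games?
Log. Methods Comput. Sci. 12(3) (2016)

\bibitem{LW16}
L\"oding, C., Winter, S.: Uniformization problems for tree-automatic relations
and top-down tree transducers. In: MFCS 2016. LIPIcs (2016)

\bibitem{M03}
Mayr, R.: Undecidable problems in unreliable computations. Theor. Comput. Sci.
297, 337--354 (2003)

\bibitem{OW06}
Ouaknine, J., Worrell, J.: On metric temporal logic and faulty Turing
machines. In: FoSSaCS 2006. Springer (2006)

\bibitem{S87}
Soare, R.I.: Recursively Enumerable Sets and Degrees. Springer (1987)

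\bibitem{T97}
Thomas, W.: Languages, automata, and logic. In: Handbook of Formal Languages,
vol.~3, pp. 389--455. Springer (1997)

\bibitem{WZ20}
Winter, S., Zimmermann, M.: Finite-state strategies in delay games. Inf.
Comput. 272 (2020)

\bibitem{Z17}
Zimmermann, M.: Games with costs and delays. In: LICS 2017. IEEE (2017).
arXiv:1701.02168

\end{thebibliography}

\end{document}
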